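\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Semisimple algebras of Killing fields \dots]
{Semisimple algebras of Killing fields\\ and negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bochner's theorem on Killing fields to noncompact semisimple groups of isometries. For free actions we find the exact range of this extension: a connected semisimple Lie group $G$ acts freely, properly and cocompactly by isometries on some manifold of negative Ricci curvature if and only if $\dim\mf k<3\dim\mf p$ for the Cartan decomposition $\mf k\oplus\mf p$ of every simple ideal of its Lie algebra. The same inequality characterizes the semisimple direct factors of Lie groups with left-invariant metrics of negative Ricci curvature. In particular, infinitely many noncompact simple Lie groups carry no such metric. The only example known before was $SL(2,\R)$.

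\vspace{2mm}\noindent 2020 Mathematics Subject Classification: 53C20, 53C21, 53C30.

\vspace{2mm}\noindent Key words and phrases: Killing fields, Bochner formula, Ricci curvature, homogeneous Riemannian manifolds, semisimple Lie groups.
\end{abstract}

\maketitle

\section{Introduction, notation and auxiliary facts}

Throughout, manifolds are connected and Lie algebras are real and finite-dimensional. We begin with two definitions.

\begin{definition}
A connected Lie group, and also its Lie algebra, is called {\bf Ricci negative} if the group has a left-invariant Riemannian metric with $\Ric<0$.
\end{definition}

\begin{definition}
A Lie algebra $\mf g$ of Killing fields on a Riemannian manifold $(M,g)$ has a {\bf cocompact normalizer} if the group of all isometries $\varphi$ with $\varphi_*\mf g=\mf g$ acts on $M$ with compact quotient.
\end{definition}

For instance, if a connected group of isometries is transitive, or just cocompact, then every ideal of its Lie algebra has a cocompact normalizer.

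S.~Bochner \cite{Bo} proved that Killing fields on a compact manifold with $\Ric\le0$ are parallel. A counterpart for noncompact homogeneous spaces is the theorem of C.~Gordon \cite{Gor}, by which a geodesic orbit manifold with $\Ric\le 0$ is symmetric. In the proof given by Yu.G.~Nikonorov \cite{Nik}, Killing fields of constant length reduce the problem to semisimple isometry groups, and the geodesic orbit property then allows one to use Bochner's theorem on a compact fibre.

Without the geodesic orbit property, much less is known. The question of which Lie groups are Ricci negative goes back to J.~Milnor \cite{Mil} and is surveyed by J.~Lauret and C.~Will in \cite{LW}. A unimodular Ricci negative group is semisimple \cite{DLM}, and a semisimple Ricci negative group has no compact factors \cite{JP}. The groups $SL(n,\R)$, $n\ge3$, and many other simple groups, complex ones in particular, are Ricci negative \cite{LD,DLM}. For solvable groups see \cite{NN}, and for direct sums and Levi extensions see \cite{Wi,Li}. According to \cite{LW}, Milnor's example $SL(2,\R)$ is the only noncompact simple group that has been shown not to be Ricci negative.

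\medskip
Our aim is to find the restriction that the sign of the Ricci curvature imposes on a semisimple algebra of Killing fields $\mf g=\mf k\oplus\mf p$. We attach to $\mf g$ a canonical function on $M$ and prove a sharp Bochner inequality for it (Theorem \ref{bochner}). This gives an obstruction to $\Ric\le 0$ whenever the normalizer is cocompact (Theorem \ref{obstr}). For example, the groups $SO_0(p,q)$, $SU(p,q)$, $Sp(p,q)$ with $q\ge7p$ are not Ricci negative (Corollary \ref{groups}). The main result, Theorem \ref{iff}, says that for free actions this obstruction is the only one: {\it a simple Lie group acts freely, properly and cocompactly by isometries on a manifold with $\Ric<0$ if and only if $\dim\mf k<3\dim\mf p$, and this holds if and only if it is a direct factor of a Ricci negative Lie group.}

We also show that, for homogeneous spaces of $SO_0(n,1)$ with $n\ge9$, Gordon's theorem holds without the geodesic orbit assumption (Theorem \ref{hyp}). Finally, we show that $Sp(2,\R)$ and the split form of $G_2$, listed as open cases in \cite{LW}, are Ricci negative (Proposition \ref{split}).

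The maximum principle was applied to functions of the orbit metric in \cite{JP} and \cite{BL}. The function used here is the squared norm of a minimal vector in the sense of real geometric invariant theory \cite{RS}.

\medskip
Let $\mf g$ be a semisimple Lie algebra with Killing form $B$, and let $\Theta$ be the symmetric space of its Cartan involutions \cite{Hel}. Each $\theta\in\Theta$ gives a decomposition $\mf g=\mf k\oplus\mf p$ and an inner product $\la X,Y\ra=\la X,Y\ra_\theta=-B(X,\theta Y)$. If $t$ denotes the transpose for this inner product, then
\begin{equation}\label{transp}
\ad_X^t=-\ad_{\theta X},\qquad \trace(\ad_X^t\ad_X)=|X|^2 .
\end{equation}
The map $Z\mapsto\theta_Z=e^{\ad_Z}\,\theta\, e^{-\ad_Z}$ is a diffeomorphism $\mf p\to\Theta$ that sends lines through $0$ to geodesics.

Let $\mf h\subset\mf k$ be a subalgebra with simple ideals $\mf h_1,\dots,\mf h_l$, and write the Killing form of $\mf h_\nu$ as $b_\nu B|_{\mf h_\nu}$. We put
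\begin{equation}\label{sdef}
s(\mf g,\mf h)=\frac14(\dim\mf k-3\dim\mf p)+\frac14\dim\mf h-\frac12\sum_\nu b_\nu\dim\mf h_\nu .
\end{equation}
The geometric meaning of this number is explained in Remark \ref{scal}.

We use the following formulas from \cite{Bes}. For Killing fields $X,Y,W$ and $\Delta=\dv\operatorname{grad}$,
\begin{gather}
\tfrac12\Delta\, g(X,X)=|\nabla X|^2-\Ric(X,X),\label{boch}\\
2g(\nabla_XY,W)=g([X,Y],W)+g([X,W],Y)+g(X,[Y,W]).\label{kosz}
\end{gather}
On a homogeneous space with a reductive decomposition $\mf l=\mf h\oplus\mf m$, an invariant metric $(\cdot,\cdot)$ and an orthonormal basis $(X_i)$ of $\mf m$,
\begin{equation}\label{ricc}
\begin{split}
\Ric(X,X)={}&-\frac12B_{\mf l}(X,X)-\frac12\sum_i([X,X_i]_{\mf m},[X,X_i]_{\mf m})\\
&+\frac14\sum_{i,j}([X_i,X_j]_{\mf m},X)^2-([N,X]_{\mf m},X),
\end{split}
\end{equation}
where $N\in\mf m$ is defined by $(N,X)=\trace\ad_X$. The symbol $\Ric$ stands for both the Ricci form and the Ricci operator.

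\begin{lemma}\label{sym}
Let $(E_i)$ be an orthonormal basis of a $\theta$-invariant subspace of $\mf g$. Then
$\sum_i\la[E_i,X],Y\ra^2=\sum_i\la[E_i,Y],X\ra^2$ for all $X,Y\in\mf g$.
\end{lemma}

\begin{proof}
By (\ref{transp}), $\la[E_i,X],Y\ra=-\la[\theta E_i,Y],X\ra$, and $(\theta E_i)$ is another orthonormal basis of the same subspace.
\end{proof}

It follows from (\ref{transp}), (\ref{ricc}) and Lemma \ref{sym} that the left-invariant metric $\la\cdot,\cdot\ra_\theta$ has the Ricci operator
\begin{equation}\label{cartan}
\Ric_\theta=\tfrac12\theta-\tfrac14\Id,\qquad \trace\Ric_\theta=\tfrac14(\dim\mf k-3\dim\mf p).
\end{equation}

\begin{lemma}\label{ineq}
For all positive $x,y,z$,
$$
\frac{(x+y-z)^2}{xy}\ \ge\ 1+\frac{x^2-z^2}{x^2+z^2}+\frac{y^2-z^2}{y^2+z^2}.
$$
\end{lemma}

\begin{proof}
By homogeneity we may take $xy=1$. Put $u=x+y-z\ge2-z$ and
$$
D=(x^2+z^2)(y^2+z^2)=1+\big((u+z)^2-2\big)z^2+z^4\ \ge\ (1+z^2)^2 .
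$$
The right-hand side of the inequality equals $1+2(1-z^4)/D$. So $D$ times the difference of the two sides is
$$
(D-z^2)u^2-2z^3u+2z^2-3\ \ge\ P(u):=(z^4+z^2+1)u^2-2z^3u+2z^2-3 .
$$
If $z\ge3/2$, then $P$ has the negative discriminant $-4(z^6-z^4-z^2-3)$, and so $P>0$. If $z\le3/2$, then $2-z\ge1/2$. Since $P$ increases on $[1/2,\infty)$, we get $P(u)\ge P(2-z)=(1+z^2)(1-z)^4\ge0$.
\end{proof}

Now let $\mf g$ be a semisimple Lie algebra of Killing fields on $(M,g)$, and let $\mf g_x=\{X\in\mf g\,|\,X(x)=0\}$. For $x\in M$ and $\theta\in\Theta$ set
$$
F(x,\theta)=\frac12\sum_a g_x(E_a,E_a),
$$
where $(E_a)$ is any $\la\cdot,\cdot\ra_\theta$-orthonormal basis of $\mf g$.

\begin{lemma}\label{min}
The function $F(x,\cdot)$ attains its minimum at a unique point $\theta(x)\in\Theta$, and this point depends smoothly on $x$.
\end{lemma}

\begin{proof}
A Killing field is determined by its value and its covariant derivative at $x$. Hence $Y\mapsto|Y(x)|^2+|\nabla Y(x)|^2$ is a positive definite form on $\mf g$. If $X\in\mf g_x$, then $\ad_X$ is skew-symmetric for this form. Thus $\mf g_x$ contains no nonzero $\ad$-nilpotent element of $\mf g$.

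Fix $\theta$ and $0\ne Z\in\mf p$, and choose $(E_a)$ with $[Z,E_a]=\mu_aE_a$. The basis $(e^{t\ad_Z}E_a)$ is orthonormal for $\theta_{tZ}$, so
$$
F(x,\theta_{tZ})=\frac12\sum_a e^{2t\mu_a}g_x(E_a,E_a).
$$
Some $\mu_a$ is positive. The corresponding $E_a$ is $\ad$-nilpotent, and therefore $g_x(E_a,E_a)>0$. Thus $F(x,\cdot)$ has positive definite Hessian and tends to infinity along every geodesic ray. Such a function is proper and has exactly one critical point. Smoothness follows from the implicit function theorem.
\end{proof}

We define two smooth functions on $M$ by
\begin{equation}\label{fr}
f(x)=F(x,\theta(x))=\min_{\theta\in\Theta}F(x,\theta),\qquad r(x)=\sum_a\Ric_x(E_a,E_a),
\end{equation}
where $(E_a)$ is orthonormal for $\theta(x)$. An isometry that preserves $\mf g$ permutes its Cartan involutions, so it preserves $f$.

The next three statements are needed only for constructing examples. The first follows from (\ref{ricc}) by splitting the sums. We write $A^*$ for the adjoint of $A$ with respect to $(\cdot,\cdot)$, and $A^s=\frac12(A+A^*)$.

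\begin{lemma}\label{semi}
Let a metric Lie algebra be the orthogonal sum of a unimodular subalgebra $\mf u$ and a unimodular ideal $\mf i$, and let $N$ lie in the center of $\mf u$. Put $D_U=\ad_U|_{\mf i}$, and let $(U_j)$ be an orthonormal basis of $\mf u$. Then for $U\in\mf u$ and $X\in\mf i$,
\begin{gather*}
\Ric(U,U)=\Ric_{\mf u}(U,U)-\trace\big((D_U^s)^2\big),\qquad
\Ric(U,X)=-\trace(D_U^s\ad_X|_{\mf i}),\\
\Ric(X,X)=\Ric_{\mf i}(X,X)+\frac12\sum_j([D_{U_j},D_{U_j}^*]X,X)-(D_NX,X).
\end{gather*}
\end{lemma}

The second is the case of O'Neill's formulas \cite[9.36]{Bes} in which the horizontal distribution is integrable and the fibres are minimal.

\begin{lemma}\label{oneill}
Let $G$ be a unimodular Lie group, and let $q$ be a smooth family of left-invariant metrics on $G$, all with the same volume form, parametrized by a Riemannian manifold $(\Sigma,g_\Sigma)$. Consider the $\operatorname{End}(\mf g)$-valued $1$-form $L=\frac12q^{-1}dq$ on $\Sigma$. Then the metric $q+g_\Sigma$ on $G\times\Sigma$ satisfies, for $v\in T\Sigma$ and $X\in\mf g$,
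\begin{gather*}
\Ric(v,v)=\Ric_\Sigma(v,v)-\trace(L_v^2),\qquad \Ric(v,X)=\trace(L_v\ad_X),\\
\Ric(X,X)=\Ric_q(X,X)-q\big((\dv L)X,X\big).
\end{gather*}
\end{lemma}

\begin{prop}[\cite{Co}]\label{corl}
Let $\Sigma$ be a closed Riemannian manifold, $G$ a connected semisimple Lie group, and $\varrho:\pi_1(\Sigma)\to G$ a homomorphism with dense image. Then there is a $\varrho$-equivariant harmonic map $\widetilde\Sigma\to\Theta$.
\end{prop}

The map $\theta\mapsto q=\la\cdot,\cdot\ra_\theta$ embeds $\Theta$ as a totally geodesic submanifold of the space of inner products with a fixed volume form. In these terms the harmonic map equation is $\dv L=0$.

\section{Main results}

The following inequality is local and needs no assumption on $(M,g)$.

\begin{theorem}\label{bochner}
Let $\mf g$ be a semisimple Lie algebra of Killing fields on a Riemannian manifold $(M,g)$, and let $f$ and $r$ be given by {\rm(\ref{fr})}. Then for every $x\in M$ the involution $\theta(x)$ is the identity on $\mf g_x$, and
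$$
\Delta f(x)+r(x)\ \ge\ s(\mf g,\mf g_x).
$$
\end{theorem}

\begin{proof}
Fix $o\in M$. Put $\theta=\theta(o)$ and $\mf h=\mf g_o$, and use the inner product $\la\cdot,\cdot\ra_\theta$ on $\mf g$. Define symmetric operators $Q(x)$ by $\la Q(x)X,Y\ra=g_x(X,Y)$. Write $\theta(x)=\theta_{Z(x)}$, where $Z:M\to\mf p$ is smooth and $Z(o)=0$. Then
\begin{equation}\label{fQ}
f=\tfrac12\trace\big(Q\,e^{2\ad_Z}\big),
\end{equation}
and the minimality of $\theta$ at $o$ gives
\begin{equation}\label{crit}
\trace\big(Q(o)\ad_Y\big)=0\quad\text{for all }Y\in\mf p .
\end{equation}

If $\varphi_t$ is the local flow of $X\in\mf g$, then $g_{\varphi_t(o)}(Y,Y)=g_o(e^{t\ad_X}Y,e^{t\ad_X}Y)$ for $Y\in\mf g$. By the uniqueness in Lemma \ref{min}, $\theta(\varphi_t(o))=e^{-t\ad_X}\,\theta\,e^{t\ad_X}$. Differentiating, we obtain
\begin{equation}\label{equiv}
dZ(X(o))=-X_{\mf p}.
\end{equation}
In particular, $\mf h\subset\mf k$. So $\mf m=\mf h^\perp$ is $\theta$-invariant and contains $\mf p$.

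Let $m=\dim\mf m$. Choose an orthonormal basis $(E_a)$ of $\mf g$ with $Q(o)E_a=\lambda_aE_a$, where $\lambda_a>0$ for $a\le m$ and $\lambda_a=0$ for $a>m$. Complete the vectors $v_i=E_i(o)/\sqrt{\lambda_i}$, $i\le m$, to an orthonormal basis $(v_i)$ of $T_oM$. Define $\xi_j,\eta_{ij},Z_i,S_{ij}\in\mf g$ by
\begin{gather*}
\la\xi_j,X\ra=g(X(o),v_j),\qquad \la\eta_{ij},X\ra=g(\nabla_{v_i}X,v_j),\\
Z_i=dZ(v_i),\qquad S_{ij}=[Z_i,\xi_j].
\end{gather*}
Then $\eta_{ij}=-\eta_{ji}$, and $\xi_i=0$ for $i>m$. For $i\le m$ we have, using (\ref{equiv}),
\begin{equation}\label{xiZ}
\xi_i=\sqrt{\lambda_i}\,E_i,\qquad Z_i=-(E_i)_{\mf p}/\sqrt{\lambda_i}.
\end{equation}

We first write $\Delta f+r$ as {\bf a sum of squares minus a constant}. At $o$ we have
$$
Q=\sum_j\xi_j\otimes\xi_j,\qquad dQ(v_i)=\sum_j(\eta_{ij}\otimes\xi_j+\xi_j\otimes\eta_{ij}),
$$
and $\frac12\Delta\trace Q=\sum_{i,j}|\eta_{ij}|^2-r$ by (\ref{boch}). Apply $\Delta$ to (\ref{fQ}). The term $\trace(Q\ad_{\Delta Z})$ vanishes at $o$ by (\ref{crit}), and the operators $\ad_{Z_i}$ are symmetric. Therefore, at $o$,
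\begin{align*}
\Delta f+r&=\sum_{i,j}|\eta_{ij}|^2+2\sum_i\trace\big(dQ(v_i)\ad_{Z_i}\big)+2\sum_i\trace\big(Q\ad_{Z_i}^2\big)\\
&=\sum_{i,j}\big(|\eta_{ij}|^2+4\la\eta_{ij},S_{ij}\ra+2|S_{ij}|^2\big)\\
&=\sum_{i,j}|\Omega_{ij}|^2+2\sum_{i,j}\la S_{ij},S_{ji}\ra,
\end{align*}
where $\Omega_{ij}=\eta_{ij}+S_{ij}-S_{ji}$. By (\ref{xiZ}),
$$
\sum_{i,j}\la S_{ij},S_{ji}\ra=\sum_{i,j\le m}\big\la[(E_i)_{\mf p},E_j],[(E_j)_{\mf p},E_i]\big\ra .
$$
The right-hand side does not depend on the orthonormal basis of $\mf m$. So it equals $-\sum_{a,b}|[P_a,P_b]|^2$, where $(P_a)$ is an orthonormal basis of $\mf p$. The symmetric operator $\ad_{P_a}$ interchanges $\mf k$ and $\mf p$, whence $\sum_b|[P_a,P_b]|^2=\frac12B(P_a,P_a)=\frac12$. Thus
\begin{equation}\label{sos}
\Delta f+r=\sum_{i,j}|\Omega_{ij}|^2-\dim\mf p .
\end{equation}

Next we compute $\Omega_{ij}$ {\bf in the directions of the orbit}. Put $c_{ij}^k=\la[E_i,E_j],E_k\ra$. By (\ref{transp}), $\ad_{X_{\mf p}}$ is the symmetric part of $\ad_X$. Hence, for $i,j\le m$ and any $k$, formulas (\ref{kosz}) and (\ref{xiZ}) give
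\begin{align*}
2\sqrt{\lambda_i\lambda_j}\,\la\eta_{ij},E_k\ra&=\lambda_jc_{ik}^j+\lambda_kc_{ij}^k+\lambda_ic_{kj}^i,\\
2\sqrt{\lambda_i\lambda_j}\,\la S_{ij},E_k\ra&=-\lambda_j\big(c_{ij}^k+c_{ik}^j\big).
\end{align*}
It follows that $2\sqrt{\lambda_i\lambda_j}\,\la\Omega_{ij},E_k\ra=(\lambda_k-\lambda_i-\lambda_j)c_{ij}^k$, and so
\begin{equation}\label{orbit}
\sum_{i,j}|\Omega_{ij}|^2\ \ge\ \frac14\sum_{i,j\le m}\sum_k\frac{(\lambda_i+\lambda_j-\lambda_k)^2}{\lambda_i\lambda_j}\,(c_{ij}^k)^2 .
\end{equation}

For $k>m$ the fraction in (\ref{orbit}) is at least $4$. For $k\le m$ it is at least $1+\psi_{ik}+\psi_{jk}$ by Lemma \ref{ineq}, where $\psi_{jk}=(\lambda_j^2-\lambda_k^2)/(\lambda_j^2+\lambda_k^2)$. The numbers $\psi_{jk}$ are skew-symmetric in $j,k$, while $\sum_{i\le m}(c_{ij}^k)^2$ is symmetric in $j,k$ by Lemma \ref{sym}. Hence $\sum_{i,j,k\le m}\psi_{jk}(c_{ij}^k)^2=0$, and the same holds with $\psi_{ik}$. Consequently,
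$$
\sum_{i,j}|\Omega_{ij}|^2\ge\frac14\sigma_1+\sigma_2,\qquad
\sigma_1=\sum_{i,j,k\le m}(c_{ij}^k)^2,\quad \sigma_2=\sum_{i,j\le m<k}(c_{ij}^k)^2 .
$$

It remains to evaluate these sums. By Lemma \ref{sym}, $\sigma_2=\sum_{i,j\le m<k}(c_{ik}^j)^2$. Since $[\mf h,\mf m]\subset\mf m$, summing the second formula of (\ref{transp}) over the bases of $\mf m$ and of $\mf h$ gives
$$
m=\sigma_1+2\sigma_2,\qquad \dim\mf h=\sigma_2+\sum_\nu b_\nu\dim\mf h_\nu .
$$
Therefore $\frac14\sigma_1+\sigma_2-\dim\mf p=\frac14m+\frac12\sigma_2-\dim\mf p=s(\mf g,\mf h)$, and the theorem follows from (\ref{sos}).
\end{proof}

\begin{remark}\label{scal}
Let $M=G/H$ carry the metric $\la\cdot,\cdot\ra_\theta|_{\mf m}$. Then (\ref{crit}) holds, $f$ is constant, and all the inequalities above are equalities. So Theorem \ref{bochner} is sharp for every orbit type, and $s(\mf g,\mf h)$ is the scalar curvature of this metric.
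\end{remark}

\begin{theorem}\label{obstr}
Let $\mf g\ne0$ be a semisimple Lie algebra of Killing fields on $(M,g)$ with a cocompact normalizer. Suppose that $s(\mf g,\mf g_x)\ge s_0$ for all $x$ in a dense subset of $M$. If $\Ric\le0$, then $s_0\le0$. If $\Ric<0$, then $s_0<0$.
\end{theorem}

\begin{proof}
By Theorem \ref{bochner} and continuity, $\Delta f+r\ge s_0$ on $M$. The function $f$ is invariant under a cocompact group, so it attains its maximum at some point $o$. Then $r(o)\ge s_0$. Also $f(o)>0$, so not all the fields $E_a$ vanish at $o$. Both assertions follow.
\end{proof}

\begin{remark}
For a proper action one can take the union of the principal orbits as the dense subset. Thus $\Ric\le0$ is impossible if the metric of Remark \ref{scal} on a principal orbit has positive scalar curvature. For $\mf p=0$ this is the classical argument, which excludes compact factors. The theorem also applies to Killing fields on the universal covering of a closed manifold. Indeed, each simple ideal of the algebra of all such fields is preserved by a subgroup of finite index in the deck group.
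\end{remark}

\begin{corollary}\label{groups}
Suppose that a Lie algebra has a simple ideal $\mf g=\mf k\oplus\mf p$ with $\dim\mf k\ge3\dim\mf p$. Then it is not Ricci negative. If the inequality is strict, then every left-invariant metric has a direction of positive Ricci curvature. The noncompact simple Lie algebras with $\dim\mf k\ge3\dim\mf p$ are
\begin{align*}
\mf{so}(p,q)&\quad\text{with}\quad p^2+q^2-p-q\ge6pq,\\
\mf{su}(p,q)&\quad\text{with}\quad p^2+q^2-1\ge6pq,\\
\mf{sp}(p,q)&\quad\text{with}\quad 2p^2+2q^2+p+q\ge12pq .
\end{align*}
In real rank one these are $\mf{so}(n,1)$ for $n\ge7$, and $\mf{su}(n,1)$, $\mf{sp}(n,1)$ for $n\ge6$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{obstr} to the right-invariant fields defined by $\mf g$. Here $\mf g_x=0$ and $s(\mf g,0)=\frac14(\dim\mf k-3\dim\mf p)$. The list is read off from the tables of real simple Lie algebras \cite{Hel}.
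\end{proof}

We now show that the constant $3$ is the exact threshold.

\begin{theorem}\label{iff}
For a connected semisimple Lie group $G$ with Lie algebra $\mf g$, the following conditions are equivalent:
\begin{enumerate}
\item every simple ideal of $\mf g$ satisfies $\dim\mf k<3\dim\mf p$;
\item $G$ acts freely, properly and isometrically, with compact quotient, on a Riemannian manifold with $\Ric<0$;
\item $G\times G'$ is Ricci negative for some connected Lie group $G'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1), by Theorem \ref{obstr} applied to the simple ideals. All three conditions pass to direct products.

Assume (1). Let $T$ be the operator on $\mf g$ that is scalar on each simple ideal and has the same trace there as $\Ric_\theta$. It does not depend on $\theta$, and by (\ref{cartan}) we have $T\le-\delta\Id$ for some $\delta>0$. In both constructions below, a small base and a small perturbation of $\la\cdot,\cdot\ra_\theta$ change the Ricci operator along the orbits from $\Ric_\theta$ to nearly $T$.

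\smallskip
{\bf (1) implies (2).} The group $G$ has a dense subgroup with two generators \cite{Ku}. Hence the fundamental group of a closed Riemann surface $\Sigma_0$ of genus two has a homomorphism to $G$ with dense image. Take an equivariant harmonic map given by Proposition \ref{corl}, and pull it back by a holomorphic branched double covering $\Sigma\to\Sigma_0$. We obtain a homomorphism $\varrho:\pi_1(\Sigma)\to G$, still with dense image, and a $\varrho$-equivariant map $\theta:\widetilde\Sigma\to\Theta$ that is harmonic for every conformal metric. Put $q=\la\cdot,\cdot\ra_\theta$ and $L=\frac12q^{-1}dq$, so that $\dv L=0$.

The $2$-form $|L|^2dA$ is conformally invariant. Its integral over $\Sigma$ is twice the corresponding integral over $\Sigma_0$, whatever the number of branch points. With enough branch points we therefore have $\frac2\delta\int_\Sigma|L|^2dA<-2\pi\chi(\Sigma)$. Every $2$-form with integral $2\pi\chi(\Sigma)$ is the curvature form of a conformal metric, as one sees by solving a Poisson equation. So we can choose a conformal metric $g_\Sigma$ whose Gaussian curvature satisfies
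\begin{equation}\label{gauss}
\kappa<-\tfrac2\delta|L|^2 .
\end{equation}

Let $\mathcal E\to\Sigma$ be the bundle of $q$-symmetric endomorphisms of the flat bundle with fibre $\mf g$ and holonomy $\Ad\circ\varrho$. It has the metric connection $\nabla h=dh+[L,h]$. Let $L_j$ be the values of $L$ on an orthonormal frame, and consider the self-adjoint elliptic operator
$$
Jh=\nabla^*\nabla h+\sum_j[L_j,[L_j,h]]
$$
on sections of $\mathcal E$. If $Jh=0$, then integration gives $\nabla h=0$ and $[L,h]=0$, so $dh=0$. Such an $h$ is a constant operator commuting with the holonomy, hence with $\Ad(G)$. Its eigenspaces are ideals, so it is scalar on each simple ideal. Thus $T-\Ric_\theta$ is orthogonal to the kernel of $J$, and there is a smooth section $h$ with
$$
\tfrac12Jh=T-\Ric_\theta .
$$
Taking traces shows that $\trace h$ is harmonic, hence constant. Subtracting a multiple of $\Id$, we make $\trace h=0$.

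The inner products $q^\eps=q(e^{\eps h}\cdot,\cdot)$ have a common volume form. Their $1$-form is
$$
L^\eps=e^{-\eps h}Le^{\eps h}+\tfrac12e^{-\eps h}d\,e^{\eps h}=L+\tfrac\eps2\big(\nabla h+[L,h]\big)+O(\eps^2).
$$
Since $d=\nabla-[L,\cdot]$ and $\sum_j(\nabla_jL)_j=\dv L=0$, we get
$$
\dv L^\eps=-\tfrac\eps2Jh+O(\eps^2).
$$

The metric $q^\eps+\eps g_\Sigma$ on $G\times\widetilde\Sigma$ is invariant under the action $\gamma(a,y)=(a\varrho(\gamma)^{-1},\gamma y)$ of $\pi_1(\Sigma)$. The group $G$ acts on the quotient $M$ by left multiplication. This action is free, proper and isometric, and $M/G=\Sigma$. Scaling $g_\Sigma$ by $\eps$ keeps its Ricci form and divides the divergence of $1$-forms by $\eps$. So by Lemma \ref{oneill}, as $\eps\to0$, the form $\Ric(v+X,v+X)$ converges, uniformly over $\Sigma$, to
$$
\kappa\,g_\Sigma(v,v)-|L_v|^2+2\trace(L_v\ad_X)+q(TX,X).
$$
By (\ref{transp}), $2\trace(L_v\ad_X)\le2|L_v||X|\le\frac2\delta|L_v|^2+\frac\delta2|X|^2$. Hence the limit form is negative definite by (\ref{gauss}), and $\Ric<0$ on $M$ for small $\eps$.

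\smallskip
{\bf (1) implies (3).} A semisimple ideal is always a direct summand. So it suffices to realize $\mf g$ as an ideal of a Ricci negative Lie algebra, and we may assume that $\mf g$ is simple. The complementary ideal will be of the type studied by C.~Will \cite{Wi}.

Fix $\theta$ and an orthonormal basis $(E_a)$ adapted to $\mf k\oplus\mf p$. Put $D_a=\ad_{E_a}$, so that $D_a^t=\pm D_a$. The operator $J_0h=\sum_a[D_a,[D_a^t,h]]$ on symmetric endomorphisms of $\mf g$ is self-adjoint. Its kernel consists of the $h$ commuting with $\ad\mf g$, that is, of scalars. Choose a symmetric $h$ with $\frac12J_0h=T-\Ric_\theta$.

The intersection of the subalgebras $\mf k$ over all Cartan involutions is a proper ideal, so it is zero, and finitely many of them already have zero intersection. Take the orthogonal sum of copies of the adjoint representation with the corresponding inner products. No nonzero element of $\mf g$ acts on this sum by a skew-symmetric operator. Repeating the sum sufficiently many times, we get a representation $\rho$ on a Euclidean space $V$ with
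$$
\trace\big((\rho(U)^s)^2\big)\ge(1+1/\delta)|U|^2\qquad\text{for all }U\in\mf g .
$$

Let $\mf i=\mf g\oplus V$, with $V$ abelian, and let $\mf u=\mf g_1\oplus\R Y$, where $\mf g_1$ is a copy of $\mf g$. Form the semidirect sum $\mf u\ltimes\mf i$ in which $\mf g_1$ acts by $\ad\oplus\rho$ and $Y$ acts by $0\oplus c\Id$, $c>0$. Make the four summands orthogonal. Use $\la e^{\eps h}\cdot,\cdot\ra$ on $\mf g$, $\eps\la\cdot,\cdot\ra$ on $\mf g_1$ and the given inner product on $V$, and let $Y$ be a unit vector. Then $N=(c\dim V)Y$, and Lemma \ref{semi} applies.

By that lemma, the spaces $\mf g_1\oplus\mf g$, $V$ and $\R Y$ are mutually orthogonal for $\Ric$, and the restriction of $\Ric$ to the first of them does not depend on $c$. On $\mf g$ we have $D_a^*=D_a^t+\eps[D_a^t,h]+O(\eps^2)$, whence
$$
\frac1{2\eps}\sum_a[D_a,D_a^*]=\frac12J_0h+O(\eps).
$$
So for $U\in\mf g_1$ and $X\in\mf g$ the limit of $\Ric(U+X,U+X)$ as $\eps\to0$ is at most
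$$
\tfrac14|U|^2-(1+1/\delta)|U|^2+2|U||X|-\delta|X|^2,
$$
which is negative unless $U=X=0$. Fix $\eps$ so small that $\Ric<0$ on $\mf g_1\oplus\mf g$. We have $\Ric(Y,Y)=-c^2\dim V$, and the Ricci operator on $V$ is a fixed operator minus $(c^2\dim V)\Id$. Hence $\Ric<0$ for large $c$.
\end{proof}

We return to the setting of Gordon's theorem. In general its conclusion fails without the geodesic orbit property: the space $SO_0(n,2)/SO(n)$ has invariant metrics with $\Ric<0$ \cite{Nik00}. For the groups $SO_0(n,1)$ with large $n$ the situation is different.

\begin{theorem}\label{hyp}
Let $n\ge9$, and let a connected Lie group with Lie algebra $\mf{so}(n,1)$ act effectively, transitively and isometrically on $(M,g)$. If $\Ric\le0$, then $(M,g)$ is homothetic to the real hyperbolic space of dimension $n$.
\end{theorem}

\begin{proof}
Fix $o\in M$, and put $\theta=\theta(o)$ and $\mf h=\mf g_o\subset\mf k=\mf{so}(n)$. By Theorem \ref{obstr}, $s(\mf g,\mf h)\le0$. So (\ref{sdef}) gives
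\begin{equation}\label{big}
\sum_\nu(2b_\nu-1)\dim\mf h_\nu\ \ge\ \frac{n(n-7)}2 .
\end{equation}
The condition $b_\nu>1/2$ means that the $\mf h_\nu$-module $\mf g/\mf h_\nu$ has index less than one. Such subalgebras of complex simple Lie algebras are listed in \cite[Section 3]{Lo}. In our case $\mf h$ has at most one such simple ideal, and it is one of the following:
\begin{itemize}
\item $\mf{su}(k)$ with $n\in\{2k-1,2k\}$ and $b_\nu=k/(n-1)$;
\item $\mf{spin}(7)$ with $n\le10$ and $b_\nu=5/(n-1)$;
\item the standard $\mf{so}(k)$ with $b_\nu=(k-2)/(n-1)$.
\end{itemize}
The corresponding term of (\ref{big}) is at most $(n+3)/2$ in the first case and at most $21/4$ in the second. In the third case with $k\le n-2$ it is at most $\frac{(n-7)(n-2)(n-3)}{2(n-1)}$. All three numbers are less than $n(n-7)/2$. Hence $\mf h=\mf{so}(n)$, which gives the hyperbolic space, or $\mf h=\mf{so}(n-1)$.

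Suppose that $\mf h=\mf{so}(d)$, $d=n-1$. Then $\mf m=\mf m_1\oplus\mf m_2\oplus\R A$, where $\mf m_1\subset\mf k$ and $\mf m_2\subset\mf p$ are copies of $\R^d$, and $A\in\mf p$. The operator $Q(o)$ commutes with $\ad\mf h$. So its block between $\mf m_1$ and $\mf m_2$ is a multiple of $\ad_A$, and it vanishes by (\ref{crit}). Let $x,y,z$ be the eigenvalues of $Q(o)$ on $\mf m_1$, $\mf m_2$, $\R A$. By (\ref{ricc}), the Ricci curvatures in these directions are
$$
\frac{x^2-y^2-z^2+2dyz}{4d\,xyz},\qquad
\frac{y^2-x^2-z^2-2dxz}{4d\,xyz},\qquad
\frac{z^2-(x+y)^2}{4xyz}.
$$
All three are nonpositive. The third gives $z\le x+y$, and the sum of the first two gives $d(y-x)\le z$. The first gives $2dyz\le z^2+(y-x)(x+y)$. If $y\ge x$, the right-hand side is at most $2yz+2yz/d$. If $y<x$, it is at most $z(x+y)+(y-x)z=2yz$. Both are impossible for $d\ge2$.
\end{proof}

The rescaling used in Theorem \ref{iff} can sometimes be carried out inside $G$ itself. The metrics below generalize those of \cite{LD} by using a separate parameter for each root.

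\begin{prop}\label{split}
Every split simple Lie algebra of rank at least two is Ricci negative. In particular, $\mf{sp}(2,\R)\cong\mf{so}(3,2)$ and the split form of $\mf g_2$ are Ricci negative.
\end{prop}

\begin{proof}
Let $\mf a\subset\mf p$ be a Cartan subalgebra with an orthonormal basis $(A_j)$. Let $(E_\alpha)$ be unit root vectors, and let $\mf w$ be their span. Define $h$ on $\mf w$ by $hE_\alpha=-\theta E_\alpha/(4|\alpha|^2)$. Keep $\mf a\perp\mf w$, and use $\eps\la\cdot,\cdot\ra$ on $\mf a$ and $\la e^{\eps h}\cdot,\cdot\ra$ on $\mf w$.

The characters of the root lattice with values $\pm1$ define isometric automorphisms of $\mf g$, whose common fixed space is $\mf a$. Hence $\Ric(\mf a,\mf w)=0$. Let $\eps\to0$. By (\ref{ricc}), $\Ric(A,A)\to-B(A,A)$ for $A\in\mf a$. For $X\in\mf w$, as in the proof of Theorem \ref{iff}, the terms of (\ref{ricc}) that involve the unit vectors $A_j/\sqrt\eps$ converge to
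$$
\frac12\sum_j\big\la[\ad_{A_j},[\ad_{A_j},h]]X,X\big\ra=-\frac12\la\theta X,X\ra=\frac12B(X,X).
$$
This cancels the Killing form term. By Lemma \ref{sym}, the remaining terms converge to $-\frac14\sum_\beta|[X,E_\beta]_{\mf w}|^2$. This is negative for $X\ne0$, because for every root $\alpha$ there is a root $\beta$ such that $\alpha+\beta$ is a root. So $\Ric<0$ for small $\eps$.
\end{proof}

\begin{remark}
The factor $G'$ in Theorem \ref{iff} cannot always be omitted, as $SL(2,\R)$ shows. We do not determine all simple groups that are Ricci negative by themselves. In particular, the case of $SL(2,\mathbb C)$ remains open. By Theorem \ref{iff}, any further obstruction for a simple group must fail for one of its products with another Lie group.
\end{remark}

\end{document}
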